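\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}\enspace}

\title{Intersections of Odd Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $m,n\ge 12$ two polyhedra with $m$ and $n$ convex faces have at most $2\lfloor mn/2\rfloor$ intersecting pairs of faces, and that this bound is attained. Apart from small face counts, this settles the three-dimensional problem of Dillencourt, Mount, and Saalfeld (1993).
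We also extend the recent theorem on odd polygons to higher dimensions. For odd $k,\ell\ge3$ and large odd $m,n$, the maximum number of intersection points of a simplicial $k$-sphere with $m$ facets and a simplicial $\ell$-sphere with $n$ facets in $\R^{k+\ell}$ is $(m-k)(n-\ell)+c_{k,\ell}$, for a constant $c_{k,\ell}$. When $m$ or $n$ is even we find the maximum explicitly.
\end{abstract}

\section{Introduction}

Consider two polyhedra $P$ and $Q$ in $\R^3$, the first with $m$ faces and the second with $n$ faces. We ask how many of the $mn$ pairs consisting of a face of $P$ and a face of $Q$ can intersect, and we ask the analogous question in higher dimensions.

Dillencourt, Mount, and Saalfeld~\cite{DMS93} raised this problem in 1993, both for polygons and for polyhedra. For polygons the answer depends on parity. It is $mn$ if $m$ and $n$ are even, and $(m-1)n$ if only $m$ is odd, since a line cannot cross all sides of an odd polygon. The case of two odd polygons took more than thirty years. After bounds by \v{C}ern\'y et al.~\cite{czechs} and by Ackerman, Keszegh, and Rote~\cite{AKR22}, the maximum was shown to be
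\begin{equation}\label{eq:plane}
(m-1)(n-1)+2
\end{equation}
by Ackerman~\cite{Ack26} and, with computer assistance, by Seo~\cite{Seo26}. Bakaev~\cite{Bak26} then extended this to pseudolinear polygons.

In three dimensions, \cite{DMS93} gives exact bounds for convex polyhedra, but only lower bounds in general. We determine the answer in the general case. Parity still matters, but it costs just one pair.

\begin{theorem}\label{thm:three}
For $m,n\ge12$, the maximum number of intersecting pairs of faces of two polyhedra with $m$ and $n$ convex faces is $mn$ if $mn$ is even, and $mn-1$ if $mn$ is odd.
If the faces may be arbitrary simple polygons, then the maximum is $mn$ for all $m,n\ge16$.
\end{theorem}

For two hypersurfaces in dimension four or more the loss disappears (Proposition~\ref{prop:four}). However, (\ref{eq:plane}) counts \emph{points}, so its counterpart in higher dimensions concerns spheres of complementary dimensions. There the loss persists and grows with the dimension. Let $f_{k,\ell}(m,n)$ be the maximum number of intersection points of a simplicial $k$-sphere with $m$ facets and a simplicial $\ell$-sphere with $n$ facets, each embedded in $\R^{k+\ell}$ with flat facets. A sphere of even dimension has an even number of facets, so we consider odd $m$ only for odd $k$, and odd $n$ only for odd $\ell$.

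\begin{theorem}\label{thm:spheres}
Let $k,\ell\ge1$, and let $m$ and $n$ be sufficiently large in terms of $k$ and $\ell$.\\
(a)~If $m$ and $n$ are even, then $f_{k,\ell}(m,n)=mn$.\\
(b)~If $m$ is odd and $n$ is even, then $f_{k,\ell}(m,n)=(m-k)n$.\\
(c)~If $m$ and $n$ are odd and $k,\ell\ge3$, then
\[
f_{k,\ell}(m,n)=(m-k)(n-\ell)+c_{k,\ell},
\]
where $c_{k,\ell}\ge 2\min\{k,\ell\}$ is an integer that depends only on $k$ and $\ell$.
\end{theorem}

Formula~(\ref{eq:plane}) has the same shape, with $c_{1,1}=2$. As in~\cite{czechs,AKR22,Ack26}, we prove the upper bound by counting disjoint pairs. The difficulty is also the same: the pairs that are lost because $m$ is odd might coincide with those that are lost because $n$ is odd. The reason that this does not happen is different, though. In the plane it is the simplicity of the polygons. We show that for $k\ge3$ an $\ell$-flat either misses many facets, or misses facets from a bounded set that does not depend on the flat. This set comes from the faces of codimension two and odd degree, which Fisk~\cite{Fisk77,Fisk78} studied in connection with colorings (see also~\cite{IJ03,Izm15}). Our constructions are modeled on the planar zigzags of~\cite{DMS93}.

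We do not determine the value of $c_{k,\ell}$. We also leave open one family of cases, namely $k=1<\ell$ with $m$ and $n$ odd, where our lower and upper bounds differ by a linear term.

\paragraph{Organization.}
Section~\ref{sec:tools} fixes terminology and describes the operation behind all of our constructions. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}. The lower bounds of Theorem~\ref{thm:spheres} appear in Section~\ref{sec:lower}. Section~\ref{sec:more} develops the tools for the upper bounds, and Section~\ref{sec:upper} completes the proof.

\section{Assumptions, terminology, and tools}\label{sec:tools}

\paragraph{Polyhedra.}
A \emph{polyhedron} is a closed connected surface in $\R^3$, of any genus, formed by finitely many planar simple polygons that meet only in common edges and vertices. A face is \emph{convex} if all of its angles are less than $\pi$. The \emph{dual graph} has a node for each face and an edge for each edge of the polyhedron. We assume that $P$ and $Q$ are in general position: no vertex of one lies in the plane of a face of the other, and no edge of one is coplanar with an edge of the other.

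\paragraph{Spheres.}
A \emph{simple $k$-sphere} is a geometric simplicial complex in $\R^d$, $d>k$, that is a piecewise linear $k$-sphere. In the definition of $f_{k,\ell}$ we take a simple $k$-sphere $P$ and a simple $\ell$-sphere $Q$ in $\R^d$, $d=k+\ell$, such that any $d+1$ of their vertices are affinely independent. Two facets, one from each sphere, then share at most one point, which is interior to both. We write $X$ for the number of these points.

\medskip
Two faces \emph{cross} if their relative interiors meet and their affine hulls together span the whole space. Two convex polytopes of the same dimension are \emph{$\eps$-close} if their Hausdorff distance is at most $\eps$. Crossing is preserved when a polytope is replaced by a sufficiently close one. In particular, our constructions need not be in general position, since a small perturbation achieves it and destroys no crossing.

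\paragraph{Pleats.}
We begin with a sphere all of whose facets are almost the same simplex.

\begin{lemma}\label{lem:closed}
Let $\sigma$ be a $k$-simplex, $k\ge1$, let $z\notin\aff\sigma$, let $t\ge2$ and let $\eps>0$. There is a simple $k$-sphere $S$ with $t2^k$ facets such that $\sigma$ is a facet, every facet is $\eps$-close to $\sigma$, and all vertices not in $\sigma$ lie in the relative interior of $\conv(\sigma\cup\{z\})$.
\end{lemma}

\begin{proof}
Suppose that $k=1$ and $\sigma=a_0a_1$. Pick a point $b$ near $a_1$ inside the triangle $a_0a_1z$. Connect $a_1$ to $b$ by a path of $2t-2$ segments through the interior of the triangle $a_0a_1b$, whose vertices are alternately near $a_1$ and near $a_0$ and have increasing distances from $\aff\sigma$. Together with $ba_0$ and $a_0a_1$ this is the required polygon.

For $k>1$, let $a$ be a vertex of $\sigma$ and let $\sigma'$ be the opposite face. Pick $a'$ within distance $\eps$ of $a$ in the relative interior of $\conv(\sigma\cup\{z\})$, and let $z'$ be the midpoint of $aa'$. By induction there is a suitable $(k-1)$-sphere $S'$ for $\sigma'$ and $z'$. It lies in $\aff(\sigma'\cup\{z'\})$, which separates $a$ from $a'$ within $\aff(\sigma\cup\{z\})$. Let $S$ be the union of the cones over $S'$ with apexes $a$ and $a'$.
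\end{proof}

\begin{lemma}\label{lem:pleat}
Let $P$ be a polyhedron, a simple sphere, or the boundary of a convex polytope, and let $\sigma$ be a facet of $P$ that is a $k$-simplex, $k\ge1$. For every $\eps>0$ and every even $j$ that is large enough in terms of $k$, one can replace $\sigma$ by $j+1$ simplices that are $\eps$-close to $\sigma$, keeping $P$ embedded and of the same topological type. For $k=2$ this holds for $j=6$ and for all even $j\ge10$.
\end{lemma}

\begin{proof}
Triangulate the other facets without new vertices. For every simplex $\sigma'$ of this triangulation there is an affine function $h$ such that $h\le0$ on $\sigma'$, $h\ge0$ on $\sigma$, and $h$ vanishes on $\sigma$ exactly at $\sigma\cap\sigma'$. All these functions are positive at a point $z\notin\aff\sigma$ close to the barycenter of $\sigma$. Hence $\conv(\sigma\cup\{z\})$ meets $P$ only in $\sigma$, and we may replace $\sigma$ by the other facets of the sphere from Lemma~\ref{lem:closed}. This adds $t2^k-2$ facets, and the step can be repeated on a new facet. Since $\gcd(2\cdot2^k-2,\,3\cdot2^k-2)=2$, every large even $j$ is obtained. For $k=2$ the increments are $6,10,14,\ldots$, and their sums include every even $j\ge10$.
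\end{proof}

We call this operation \emph{pleating $\sigma$ by $j$}. We always take $\eps$ so small that each new facet crosses every facet of the other object that $\sigma$ crossed.

\begin{corollary}\label{cor:even}
For every $k$-simplex $\sigma$ in $\R^d$, $d>k$, every $\eps>0$ and every even $m$ that is large enough in terms of $k$, there is a simple $k$-sphere with $m$ facets, one of them $\sigma$, all of which are $\eps$-close to $\sigma$. For $k=2$ this holds for all even $m\ge12$.
\end{corollary}

\begin{proof}
Take a sphere from Lemma~\ref{lem:closed} and, if necessary, pleat a facet other than $\sigma$. For $k=2$, every even $m\ge12$ equals $4t$ or $4t+6$ for some $t\ge2$.
\end{proof}

\section{The optimal bound in three dimensions}\label{sec:three}

The upper bound in Theorem~\ref{thm:three} holds for all $m$ and $n$.

\begin{proposition}\label{prop:parity}
If $P$ and $Q$ have convex faces and every face of $P$ intersects every face of $Q$, then $mn$ is even.
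\end{proposition}

\begin{proof}
Suppose that $m$ and $n$ are odd. Each of the $mn$ pairs of faces intersects in a segment. Each endpoint of such a segment is a crossing of an edge of one polyhedron with a face of the other, and each such crossing is an endpoint of exactly two segments. Thus there are exactly $mn$ edge--face crossings. If all vertices of $P$ have even degree, then the edges of $P$ decompose into closed polygons, each of which crosses the closed surface $Q$ an even number of times. The same is true with $P$ and $Q$ exchanged. Since $mn$ is odd, there is a vertex $v$ of odd degree, say in $Q$.

Let $e$ be an edge of $P$, let $\sigma$ and $\sigma'$ be its two faces, and let $H$ be the plane through $v$ and $e$. No edge of $Q$ at $v$ lies in $H$. As the number of these edges is odd, two consecutive ones lie on the same side of $H$. The face of $Q$ between them is convex, so apart from $v$ it lies strictly on that side. It intersects both $\sigma$ and $\sigma'$, and each of these convex faces lies on one side of $H$. Therefore $\sigma$ and $\sigma'$ lie on the same side of $H$.

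Orient the faces of $P$ consistently, and give each face a sign according to the side of its oriented plane that contains $v$. Let $e=ab$, and let $c\in\sigma$ and $c'\in\sigma'$ be points outside $e$. The two faces traverse $e$ in opposite directions, so their signs are those of $\det(a-v,b-v,c-v)$ and $\det(b-v,a-v,c'-v)$. These are opposite, because $c$ and $c'$ are on the same side of $H$. Hence the dual graph of $P$ is bipartite.

Finally, the plane of any face of $Q$ meets every face of $P$, and crosses exactly two edges of each. It thus partitions the faces of $P$ into cycles of the dual graph. All these cycles are even, so $m$ is even, a contradiction.
\end{proof}

For the constructions we need a version of Corollary~\ref{cor:even} with an odd number of faces.

\begin{lemma}\label{lem:cut}
Let a triangle $\sigma$ be cut into two triangles $\sigma^+$ and $\sigma^-$ by a segment from a vertex to the opposite side. For every $\eps>0$ and every odd $m\ge13$ there is a polyhedron with $m$ convex faces, of which one is $\eps$-close to $\sigma^+$, one is $\eps$-close to $\sigma^-$, and the others are $\eps$-close to $\sigma$.
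\end{lemma}

\begin{proof}
Take a sphere with $m-1$ faces from Corollary~\ref{cor:even}, with $\eps/2$ in place of $\eps$. Let $p$ be the endpoint of the cut that lies inside a side of $\sigma$, and let $\sigma'$ be the other face at this side. Subdivide $\sigma$ and $\sigma'$ at $p$, and then move $p$ slightly out of $\sigma'$, within the plane of $\sigma'$. A small move keeps the complex embedded. The two halves of $\sigma'$ now form a convex quadrilateral, which we take as a single face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Proposition~\ref{prop:parity}, only the constructions remain.

\case{Case 1. One of the numbers, say $n$, is even.}
Let $P$ be a pyramid over a convex $(m-1)$-gon. A plane that separates the apex and one base vertex from the other vertices crosses all faces of $P$, and so does a large triangle $\tau$ in this plane. Let $Q$ be a sphere with $n$ faces close to $\tau$, as in Corollary~\ref{cor:even}. All $mn$ pairs cross.

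\case{Case 2. Both numbers are odd and the faces must be convex.}
Take two triangles $\sigma$ and $\tau$ that cross along a segment $s$. Cut $\sigma$ into $\sigma^\pm$ and $\tau$ into $\tau^\pm$, so that the two cuts cross $s$ at different interior points. Both $\sigma^+$ and $\sigma^-$ cross $\tau$, and both $\tau^+$ and $\tau^-$ cross $\sigma$. Three of the four pairs $(\sigma^\pm,\tau^\pm)$ cross. Applying Lemma~\ref{lem:cut} to both triangles gives $mn-1$ crossing pairs.

\case{Case 3. Both numbers are odd and at least $17$, and nonconvex faces are allowed.}
In the plane $z=0$ take the points
\[
a=(0,-3),\quad b=(0,-1),\quad c_1=(-2,1),\quad c_2=(2,1),\quad c=(5,5),
\]
and let $p=(5,5,1)$ and $q=(5,5,-1)$. Let $Q_7$ consist of the nonconvex quadrilateral $\delta=ac_1bc_2$ and the six triangles $pac_1$, $pbc_1$, $qac_2$, $qbc_2$, $apq$, $bpq$. The part of $Q_7$ above $z=0$ is a cone over the simple polygon $ac_1bc$, and the part below is a cone over the simple polygon $ac_2bc$. The segments $ac$ and $bc$ meet $\delta$ only at $a$ and $b$. Thus $Q_7$ is a polyhedron.

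The $x$-axis crosses $ac_1$, $bc_1$, $bc$, $bc_2$, $ac_2$, $ac$ at $x=-\frac32,-1,\frac56,1,\frac32,\frac{15}8$, respectively. Let $L$ be the line $y=0$, $z=-\eta x$, for a small $\eta>0$. It passes above the first two of these points and below the other four, so it pierces all six triangles. The face $\delta$ meets the plane $y=0$ in the intervals $[-\frac32,-1]$ and $[1,\frac32]$ of the $x$-axis, which lie on opposite sides of $L$. Take a large triangle $\sigma$ in the plane $y=0$ with a vertex on $L$, and cut it along $L$. Both $\sigma^+$ and $\sigma^-$ cross all seven faces of $Q_7$. Pleat a triangle of $Q_7$ by $n-7$, and then apply Lemma~\ref{lem:cut} to $\sigma$. All $mn$ pairs cross.
\end{proof}

Proposition~\ref{prop:parity} has no analogue for hypersurfaces in higher dimensions.

\begin{proposition}\label{prop:four}
For $d\ge4$ and all sufficiently large $m,n$, there are two polyhedral $(d-1)$-spheres in $\R^d$, with $m$ and $n$ convex facets, such that all $mn$ pairs of facets cross.
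\end{proposition}

\begin{proof}
Every convex polygon with $r$ sides is a planar section of an $(r-1)$-simplex, with each side in a different facet. Indeed, scale the affine functions that define the sides so that they sum to $1$, and use them as barycentric coordinates. Thus some plane crosses all $d+1$ facets of a $d$-simplex. Likewise, some plane crosses all $d+2$ facets of a prism over a $(d-1)$-simplex: cut two corners off a $d$-gon by parallel lines, and use an affine function that is constant on these lines as the height.

Let each of $A$ and $B$ be such a simplex or prism, so that their numbers of facets have the parities of $m$ and $n$. Place them so that the two planes are the $x_1x_2$-plane and the $x_3x_4$-plane, and stretch each polytope in the directions orthogonal to its plane. On bounded sets they converge to $A'\times\R^{d-2}$ and $\R^2\times B'\times\R^{d-4}$, where $A'$ and $B'$ are the two polygons. Every facet of the first limit crosses every facet of the second, so the same holds for $A$ and $B$ after enough stretching. Now pleat a simplex facet of each.
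\end{proof}

\section{Lower bounds for spheres}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For all $k,\ell\ge1$ and sufficiently large $m,n$, the value $f_{k,\ell}(m,n)$ is at least $mn$ if $m$ and $n$ are even, at least $(m-k)n$ if only $m$ is odd, and at least $(m-k)(n-\ell)+2\min\{k,\ell\}$ if both are odd.
\end{proposition}

\begin{proof}
If $m$ and $n$ are even, apply Corollary~\ref{cor:even} to a $k$-simplex and an $\ell$-simplex that cross.

If only $m$ is odd, take the boundary of a $(k+1)$-simplex and an $\ell$-simplex $\tau$ that crosses two of its facets. Pleat one of these two facets by $m-k-2$. Now $\tau$ crosses $m-k$ facets, and we apply Corollary~\ref{cor:even} to $\tau$.

Let both be odd, and assume that $k\le\ell$. In a plane $\Pi$, take a regular $(k+2)$-gon $A$ and its copy $B$ rotated by $\pi/(k+2)$. Every side of each is crossed twice. Cut off $\ell-k$ tiny corners of $B$, one after the other, so that it has $\ell+2$ sides. Write $\R^{k+\ell}=\Pi\times\R^{k-1}\times\R^{\ell-1}$. As in the proof of Proposition~\ref{prop:four}, $A$ is the section by $\Pi$ of a $(k+1)$-simplex in $\Pi\times\R^{k-1}\times\{0\}$, and $B$ is the section by $\Pi$ of an $(\ell+1)$-simplex in $\Pi\times\{0\}\times\R^{\ell-1}$. The boundaries of these simplices have $2k+4$ crossings.

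Choose crossing facets $\sigma$ and $\tau$. Each of them crosses two facets of the other simplex. Pleating $\sigma$ by $j=m-k-2$ adds $2j$ crossings, after which $\tau$ crosses $j+2$ facets. Pleating $\tau$ by $j'=n-\ell-2$ then adds $j'(j+2)$ crossings. The total is $(j+2)(j'+2)+2k=(m-k)(n-\ell)+2k$.
\end{proof}

\section{More tools for proving the upper bound}\label{sec:more}

From now on we identify a face with its set of vertices. All spheres are piecewise linear, so all links are spheres.

\paragraph{Odd hinges.}
A \emph{hinge} of a triangulated $t$-sphere $S$ is a face with $t-1$ vertices. Its link is a polygon, and the hinge is \emph{odd} if this polygon is odd. Let $O(S)$ be the set of odd hinges. For $t=1$ the only hinge is the empty face. If $F$ is contained in a hinge, then the odd hinges of the link of $F$ are the faces $\rho\setminus F$ with $F\subseteq\rho\in O(S)$.

Sets of hinges are added modulo $2$. For $t\ge2$, a set of hinges is a \emph{cycle} if every face with $t-2$ vertices lies in an even number of them. We use the following result.

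\begin{theorem}[Fisk~\cite{Fisk78}; see also~{\cite[Theorem 1]{Izm15}}]\label{thm:fisk}
If a triangulated $2$-sphere has exactly two vertices of odd degree, then they are not adjacent.
\end{theorem}

\begin{lemma}\label{lem:odd}
Let $S$ be a triangulated $t$-sphere, $t\ge2$.\\
(a)~$O(S)$ is a cycle.\\
(b)~If $S$ has an odd number of facets, then $O(S)\ne\emptyset$.\\
(c)~If $O(S)\neq\emptyset$, then no facet contains all odd hinges.
\end{lemma}

\begin{proof}
The link of a face with $t-2$ vertices is a $2$-sphere, which has an even number of vertices of odd degree. This gives~(a).

The dual graph of $S$ is regular, so it is not bipartite if it has an odd number of nodes. Since $S$ is simply connected, the cycle space of the dual graph is generated by the cycles around the hinges. Hence one of these is odd, which gives~(b).

For~(c), suppose that a facet $\sigma$ contains all odd hinges. Let $G$ be an odd hinge with one vertex removed. The link of $G$ is a $2$-sphere that has a vertex of odd degree, and all such vertices belong to the triangle $\sigma\setminus G$. Their number is even, so there are exactly two. This contradicts Theorem~\ref{thm:fisk}.
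\end{proof}

Set $o_1=1$, $o_2=2$, $o_3=4$, $o_4=8$, and $o_t=2t+2$ for $t\ge5$.

\begin{lemma}\label{lem:size}
If $S$ is a triangulated $t$-sphere and $O(S)\ne\emptyset$, then $|O(S)|\ge o_t$. For $t=3$, moreover, $|O(S)|$ is even.
\end{lemma}

\begin{proof}
Write $O=O(S)$. The case $t=1$ is trivial, and $t=2$ follows from Lemma~\ref{lem:odd}(a). For $t=3$, the lengths of the links of all edges sum to six times the number of facets, so $|O|$ is even. A nonempty graph with even degrees and an even number of edges has at least four edges and at least four vertices.

Let $t\ge4$. Passing to the link of a vertex of an odd hinge shows, by induction, that the odd hinges have at least $t+1$ vertices altogether, and that each of these lies in at least $o_{t-1}$ odd hinges. Hence
\[
(t-1)|O|\ge(t+1)o_{t-1}.
\]
For $t=4$ this gives $|O|\ge7$. Every edge lies in an even number of the triangles of $O$, so $3|O|$ is even and $|O|\ge8$. For $t\ge5$ we have $o_{t-1}\ge2(t-1)$, so $|O|\ge2t+2$.
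\end{proof}

The next lemma says that altering $O(P)$ inside a few facets leaves a large cycle.

\begin{lemma}\label{lem:residual}
Let $P$ be a triangulated $k$-sphere with $k\ge3$ and $O(P)\ne\emptyset$, and let $Y$ be a set of $y\le k-1$ facets. Let $Z$ be a cycle such that every hinge of $Z+O(P)$ lies in a facet of $Y$. Then $|Z|\ge o_{k-y}+y$.
\end{lemma}

\begin{proof}
For $j=0,\ldots,y$ we find a face $F_j$ with $j$ vertices that lies in an odd hinge and in at most $y-j$ facets of $Y$. Start with $F_0=\emptyset$. For $j<y$, the link of $F_j$ has dimension $k-j\ge2$ and has an odd hinge. If some $\sigma\in Y$ contains $F_j$, then by Lemma~\ref{lem:odd}(c) some odd hinge of the link has a vertex outside $\sigma$, and we add this vertex to $F_j$. Otherwise we add any vertex of an odd hinge of the link.

No facet of $Y$ contains $F=F_y$. Thus $Z$ and $O(P)$ have the same hinges containing $F$. By Lemma~\ref{lem:size}, applied to the link of $F$, there are at least $o_{k-y}$ of them. Let $\rho$ be one. For every $u\in F$, the face $\rho\setminus\{u\}$ lies in a second hinge of the cycle $Z$. This hinge contains all vertices of $F$ except $u$, so we obtain $y$ further distinct hinges of $Z$.
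\end{proof}

\paragraph{Missed facets.}
Let $P$ be a simple $k$-sphere in $\R^{k+\ell}$ with an odd number of facets, where $k\ge3$. Call an $\ell$-flat $\Lambda$ \emph{generic} if it is disjoint from the affine hull of any $k$ vertices of $P$ and spans $\R^{k+\ell}$ together with them. The affine hull of every facet of $Q$ is generic. Let $M=M(\Lambda)$ be the set of facets of $P$ that are disjoint from $\Lambda$.

Project along $\Lambda$ onto $\R^k$, sending $\Lambda$ to the origin. The vertices of $P$ become vectors, any $k$ of which are linearly independent. The $k+1$ vectors of a facet $\sigma$ satisfy a linear dependence that is unique up to scaling and has no zero coefficient. Its signs divide $\sigma$ into two \emph{classes}, and $\sigma\in M$ if and only if both classes are nonempty. Define
\[
C(\sigma)=\{\sigma\setminus\{a,b\} : a \text{ and } b \text{ are in different classes of } \sigma\}.
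\]
For $k=3$ and $\sigma\in M$, the set $C(\sigma)$ is a triangle or a $4$-cycle of edges of $\sigma$.

\begin{lemma}\label{lem:missed}
(a)~$|M|$ is odd.\\
(b)~Every $C(\sigma)$ is a cycle, and $O(P)=\sum_{\sigma\in M}C(\sigma)$.\\
(c)~If $k=3$, then every vertex lies on an even number of the cycles $C(\sigma)$, $\sigma\in M$.
\end{lemma}

\begin{proof}
When a $t$-sphere is mapped to $\R^t$, linearly on each facet, a generic point is covered by an even number of facets. This gives~(a).

Among any three vertices of $\sigma$, either zero or two pairs are in different classes. Hence $C(\sigma)$ is a cycle. Now fix a hinge $\rho$ and factor $\R^k$ by the span of its vectors. The vertices of the link of $\rho$ become nonzero real numbers. For an edge $ab$ of the link, $a$ and $b$ are in different classes of $\rho\cup\{a,b\}$ exactly when these two numbers have the same sign. The sign changes an even number of times around the link. So the number of facets $\sigma$ with $\rho\in C(\sigma)$ has the parity of the length of the link. Since $C(\sigma)=\emptyset$ for $\sigma\notin M$, this gives~(b).

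For~(c), factor $\R^3$ by the vector of a vertex $v$. This maps the link of $v$ to the plane. A triangle $\sigma\setminus\{v\}$ of the link covers the origin exactly when its vertices are in one class of $\sigma$, that is, when $v$ is not on $C(\sigma)$. The link has an even number of triangles, and an even number of them cover the origin. So the number of the remaining triangles is even.
\end{proof}

\section{The optimal bound for spheres}\label{sec:upper}

A disjoint pair of facets can be charged to either of its two members. We split most pairs equally, and treat a bounded set of facets separately. Given a set $K$ of facets of $P$, define the \emph{weight} of a set $M$ of facets by
\[
w(M)=|M\cap K|+\tfrac12|M\setminus K|.
\]

\begin{proposition}\label{prop:core}
For every odd $k\ge3$ there is a constant $B_k$ with the following property. Every simple $k$-sphere $P$ in $\R^{k+\ell}$ with an odd number of facets has a set $K$ of at most $B_k$ facets, its \emph{core}, such that for every generic $\ell$-flat $\Lambda$ the set $M=M(\Lambda)$ satisfies $w(M)\ge k$. Moreover, $w(M)\ge k+\frac12$ unless $|M|=k$.
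\end{proposition}

\begin{proof}
Let $O=O(P)$, which is nonempty by Lemma~\ref{lem:odd}(b). If $|M|\ge2k+1$, then $w(M)\ge k+\frac12$ for any choice of $K$. By Lemma~\ref{lem:missed}(b) every odd hinge lies in a facet of $M$. So if $|O|>2k\binom{k+1}{2}$, we can take $K=\emptyset$.

Otherwise, let $V_0$ be the set of vertices of the odd hinges. Given $V_i$, let $K_i$ be the set of facets with at least $k$ vertices in $V_i$, and let $V_{i+1}$ consist of $V_i$ and the vertices of these facets. Any $k$ vertices lie in at most two facets, so $|K_i|\le2\binom{|V_i|}{k}$. Thus the size of $K=K_{2k+1}$ is bounded in terms of $k$.

Fix $\Lambda$ with $|M|\le2k$. The sets $M\cap K_0\subseteq\cdots\subseteq M\cap K_{2k+1}$ cannot increase at every step, so $M\cap K_i=M\cap K_{i+1}$ for some $i\le2k$. Denote this set by $Y$, and put
\[
y=|Y|,\qquad N=M\setminus Y,\qquad U=V_{i+1}.
\]
All odd hinges and all facets of $Y$ are contained in $U$, while every facet of $N$ has at most $k-1$ vertices in $U$. Also, $w(M)\ge y+|N|/2$. If $y\ge k$ we are done. So let $t=k-y\ge1$. It suffices to show that
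\begin{equation}\label{eq:goal}
|N|\ge2t+1.
\end{equation}

By Lemma~\ref{lem:missed}(b),
\[
Z:=O+\sum_{\sigma\in Y}C(\sigma)=\sum_{\sigma\in N}C(\sigma)
\]
is a cycle, and the first expression shows that all its hinges are contained in $U$. For each $\rho\in Z$, \emph{mark} one facet $\sigma\in N$ with $\rho\in C(\sigma)$. This facet satisfies $\sigma\cap U=\rho$, so different hinges mark different facets. Together with Lemma~\ref{lem:residual}, this gives
\begin{equation}\label{eq:N}
|N|\ge|Z|\ge o_t+k-t.
\end{equation}

\case{Case 1. $k\ge5$.}
For $t=1,2,4$ the right-hand side of~(\ref{eq:N}) is $k$, $k$ and $k+4$, respectively, and for $t\ge5$ it is at least $2t+2$. In all these cases~(\ref{eq:goal}) follows. For $t=3$ it is $k+1$, which is enough if $k\ge7$. If $t=3$ and $k=5$, then $|N|\ge6$ and $y=2$. Since $|M|$ is odd, $|N|\ge7$.

\case{Case 2. $k=3$.}
Here $Z$ is a graph with even degrees, and every facet of $N$ has at most two vertices in $U$. If $t=1$, then~(\ref{eq:N}) gives $|N|\ge3$, as required.

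\case{Subcase 2.1. $t=2$.}
Let $Y=\{\sigma_0\}$. By~(\ref{eq:N}) there are at least three marked facets. The number of marked facets $\sigma$ for which $C(\sigma)$ passes through a given vertex of $U$ is the degree of that vertex in $Z$, which is even. By Lemma~\ref{lem:missed}(c), every vertex of $C(\sigma_0)$ therefore belongs to an unmarked facet of $N$. There are at least three such vertices and they all lie in $U$, so there are at least two unmarked facets. Thus $|N|\ge5$.

\case{Subcase 2.2. $t=3$.}
Now $N=M$ and $Z=O$. By~(\ref{eq:N}) and Lemma~\ref{lem:missed}(a), we only have to exclude $|N|=5$. In that case $|O|=4$ by Lemma~\ref{lem:size}, so $O$ is a $4$-cycle $a_1a_2a_3a_4$. With indices modulo $4$, let $\sigma_i$ be the facet marked by $a_ia_{i+1}$, and let $\sigma^*$ be the fifth facet of $N$.

The vertex $a_i$ lies on $C(\sigma_{i-1})$ and $C(\sigma_i)$, and belongs to no other marked facet. By Lemma~\ref{lem:missed}(c) it is not on $C(\sigma^*)$. The five cycles sum to $O$, so the second edges of $C(\sigma_{i-1})$ and $C(\sigma_i)$ at $a_i$ must cancel. That is, they are the same edge $a_ix_i$, where $x_i\notin U$. Hence $C(\sigma_i)$ is the $4$-cycle $a_ia_{i+1}x_{i+1}x_i$, or the triangle $a_ia_{i+1}x_i$ if $x_i=x_{i+1}$. It follows that $C(\sigma^*)$ is the sum of the edges $x_ix_{i+1}$ with $x_i\ne x_{i+1}$.

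The cycle $C(\sigma^*)$ has at least three vertices, all of them among $x_1,\ldots,x_4$. So one of its vertices equals $x_i$ for exactly one index $i$. This vertex lies on exactly three cycles, namely $C(\sigma_{i-1})$, $C(\sigma_i)$ and $C(\sigma^*)$, contradicting Lemma~\ref{lem:missed}(c). Thus $|N|\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
The lower bounds are given by Proposition~\ref{prop:lower}, and the upper bound in~(a) is trivial. If $m$ is odd, then the affine hull of every facet of $Q$ misses at least $k$ facets of $P$. This holds by parity for $k=1$, and by Proposition~\ref{prop:core} for $k\ge3$. Part~(b) follows.

\paragraph{Counting disjoint pairs.}
For~(c), let $K_P$ and $K_Q$ be the cores of $P$ and $Q$. Call a facet of $Q$ \emph{tight} if it is disjoint from exactly $k$ facets of $P$, and a facet of $P$ \emph{tight} if it is disjoint from exactly $\ell$ facets of $Q$. Let $b$ be the number of facets outside the two cores that are not tight.

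Give each of the $mn-X$ disjoint pairs one unit of charge. If neither member is in a core, each receives $\frac12$. If exactly one is in a core, the other receives the whole unit. A facet $\tau\notin K_Q$ then receives the weight of the set of facets of $P$ that are disjoint from it. This set contains $M(\aff\tau)$. By Proposition~\ref{prop:core}, $\tau$ receives at least $k$, and at least $k+\frac12$ if it is not tight. The same holds for the facets of $P$ outside $K_P$, with $\ell$ in place of $k$. Therefore $mn-X\ge k(n-B_\ell)+\ell(m-B_k)+b/2$. With $B=kB_\ell+\ell B_k$ we obtain
\begin{equation}\label{eq:upper}
X\le(m-k)(n-\ell)+B-\frac b2.
\end{equation}

\paragraph{The additive term is eventually constant.}
For odd $m,n$ let $c(m,n)=f_{k,\ell}(m,n)-(m-k)(n-\ell)$. By~(\ref{eq:upper}) and Proposition~\ref{prop:lower}, for large $m,n$ this is an integer between $2\min\{k,\ell\}$ and $B$. Let $c_{k,\ell}$ be its upper limit as $\min\{m,n\}\to\infty$. Take an extremal pair $P,Q$ with $c(m_0,n_0)=c_{k,\ell}$, where $m_0$ and $n_0$ are large. By~(\ref{eq:upper}) we have $b\le2B$, so all but a bounded number of facets are tight. Choose a tight facet $\tau$ of $Q$. It misses only $k$ facets, so it crosses some tight facet $\sigma$ of $P$.

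Pleating $\sigma$ by $j$ adds at least $j(n_0-\ell)$ crossings, and afterwards $\tau$ crosses at least $m_0+j-k$ facets. Pleating $\tau$ by $j'$ then adds at least $j'(m_0+j-k)$ crossings. The new pair has at least
\[
(m_0+j-k)(n_0+j'-\ell)+c_{k,\ell}
\]
crossings, and this works for all large even $j$ and $j'$. Hence $c(m,n)\ge c_{k,\ell}$ for all large odd $m,n$. By the choice of $c_{k,\ell}$, equality holds once $m$ and $n$ are large enough.
\end{proof}

\paragraph{Remarks.}
The proof of~(\ref{eq:upper}) does not use that the spheres are embedded. This is a real difference from the plane, where two self-intersecting star $n$-gons can have $n(n-1)$ crossings. For an odd $m$-gon and an $\ell$-sphere with an odd number $n$ of facets, $\ell\ge3$, our results give
\[
(m-1)(n-\ell)+2\le f_{1,\ell}(m,n)\le\min\{(m-1)n,\ m(n-\ell)\}
\]
for large $m,n$. We expect the lower bound to be correct up to an additive constant.

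\end{document}
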